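\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dip}{\upsilon}
\newcommand{\Strings}{\mathcal{S}}
\newcommand{\Nevan}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

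\title{The inverse spectral problem for matrix strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse spectral problem for systems of the form
\begin{align*}
-u'' = z\,\omega u + z^2\dip u
\end{align*}
on $[0,\infty)$, where $\omega$ is a Hermitian matrix distribution in $H^{-1}_{\loc}$ and $\dip$ is a non-negative matrix measure. Every matrix Herglotz--Nevanlinna function without mass at zero turns out to be the Weyl--Titchmarsh function of such a system, and the Stieltjes functions among them come from non-negative mass distributions. Hence the existence part of M.\ G.\ Krein's theorem holds for systems of any size. The uniqueness part does not: there are different non-negative $2\times2$ strings with the same Weyl--Titchmarsh function. Uniqueness is restored for generic data and on a Szeg\H{o} class, which we show to be in one-to-one correspondence with an explicit class of strings.
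\end{abstract}

\maketitle

\section{Introduction}

Small oscillations of a string with mass distribution $\omega$ lead to the equation
\begin{align}\label{eqnKrein}
-u'' = z\,\omega u.
\end{align}
By a theorem of M.\ G.\ Krein \cite{kr52,kakr74,dymc76}, passing to the Weyl--Titchmarsh function is a one-to-one correspondence between strings with non-negative $\omega$ and Stieltjes functions. J.\ Eckhardt and A.\ Kostenko \cite{ek16} found the indefinite counterpart. They showed that the equations
\begin{align}\label{eqnString}
-u'' = z\,\omega u + z^2\dip u,
\end{align}
with a real distribution $\omega$ in $H^{-1}_{\loc}$ and a non-negative measure $\dip$, correspond in the same way to all Herglotz--Nevanlinna functions. Their proof rests on L.\ de Branges' theory \cite{dB68}, whose central ordering theorem is a statement about scalar functions.

Many waves have several components. For example, light falling perpendicularly on a stratified anisotropic dielectric obeys~\eqref{eqnKrein} with a $2\times2$ matrix in place of $\omega$. We are concerned with the resulting questions: {\em Which matrix functions are Weyl--Titchmarsh functions of strings with matrix coefficients? Does such a function determine the string?}

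Much is known for the larger class of canonical systems. It goes back to V.\ P.\ Potapov \cite{po55} that matrix spectral data can be realized by a trace normed Hamiltonian. This Hamiltonian is far from unique, as one sees by running through the two summands of a direct sum at different paces. Uniqueness theorems therefore require unicellularity \cite{br71} or additional data, like the chains of inner functions in the theory of D.\ Z.\ Arov and H.\ Dym \cite{ardy12}. Likewise, the matrix version of Stieltjes' continued fraction \cite{dy04} has matrix-valued lengths as well as masses. In a string all components share one length variable. This removes the obvious non-uniqueness, but it also means that the existence results just mentioned do not apply. For systems with several propagation speeds, inverse problems have been studied with smooth coefficients and separated speeds \cite{bbi97,rasa10}. We are not aware of earlier answers to either question for general matrix strings.

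Our answers for $n\times n$ strings on $[0,\infty)$ are as follows.
\begin{enumerate}
\item The Weyl--Titchmarsh functions of~\eqref{eqnString} are exactly the Herglotz--Nevanlinna functions without mass at zero (Theorem~\ref{thmIP}). Those of~\eqref{eqnKrein} with non-negative $\omega$ are exactly the Stieltjes functions among them (Theorem~\ref{thmKrein}).
\item Krein's uniqueness theorem is false for every $n\geq2$ (Theorem~\ref{thmNonU}). A string whose components are coupled can have the Weyl--Titchmarsh function of a direct sum of scalar strings.
\item The string is unique for all rational data, for generic data (Theorem~\ref{thmIP}) and for all data in a Szeg\H{o} class. The latter correspond bijectively to the strings of finite energy (Corollary~\ref{corBij}). Moreover, positive definite densities in $H^1_{\loc}$ are determined within their class (Corollary~\ref{corDensity}), no matter how the propagation speeds cross or coincide.
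\end{enumerate}
The restriction to infinite length is harmless. The substitution $\tilde x=x/(1-x/L)$, $\tilde u=u/(1-x/L)$ turns a string of finite length $L$ into one of infinite length and adds $1/(Lz)$ to its Weyl--Titchmarsh function.

Sections~\ref{secPre} to~\ref{secWT} develop the direct theory. The topology on strings is that of \cite{ek16} and the use of rescaling follows Y.\ Kasahara \cite{ka75}. Existence is proved in Section~\ref{secIP} by a continued fraction algorithm in the spirit of Stieltjes (see \cite{ek18} for the scalar indefinite case), without de Branges' theory. Section~\ref{secEll} treats the Szeg\H{o} class. Its sum rule has scalar relatives in \cite{swg96,kisi03,ek24}, and the entropy function used there is a matrix version of that of R.\ Bessonov and S.\ Denisov \cite{bede20}. We turn to non-negative strings in Section~\ref{secPos} and construct the counterexample in Section~\ref{secNonU}. Standard facts about matrix functions are collected in Appendix~\ref{app}.

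We do not describe the exact set of data for which uniqueness holds. In particular, our counterexample consists of point masses, and we do not know whether bounded and uniformly positive densities are always determined.

\section{Preliminaries}\label{secPre}

Fix $n\in\N$. Unless stated otherwise, matrices are complex and of size $n\times n$. We write $\|A\|$ for the operator norm, $|A|$ for the Hilbert--Schmidt norm, $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/(2\I)$. The letters $C$ and $\varepsilon$ denote positive constants which may change from line to line.

A {\em Herglotz--Nevanlinna function} is an analytic matrix function $m$ on the upper half-plane $\C_+$ with $\im m\geq0$. It has a representation
\begin{align*}
m(z)=a+bz+\int_\R\Bigl(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Bigr)d\mu(\lambda)
\end{align*}
with $a=a^*$, $b\geq0$ and a non-negative matrix measure $\mu$, the {\em spectral measure}. We let $\Nevan$ be the set of these functions with $\mu(\{0\})=0$, equipped with locally uniform convergence. The condition on $\mu$ means that $\eta\,m(\I\eta)\to0$ as $\eta\downarrow0$.

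\begin{definition}
A {\em string} is a pair $(w,\dip)$ of a Hermitian matrix function $w$ in $L^2_{\loc}[0,\infty)$ and a locally finite non-negative matrix measure $\dip$ on $[0,\infty)$. The set of all strings is denoted by $\Strings$.
\end{definition}

The distribution in~\eqref{eqnString} is given by $\omega(h)=-\int wh'\,dx$. If $\omega$ is a measure, then $w(x)=\omega([0,x))$. With every string we associate the non-decreasing function
\begin{align*}
\varsigma(x)=\int_0^xw(t)^2dt+\dip([0,x)).
\end{align*}
A sequence of strings {\em converges} if $w_k\to w$ weakly in $L^2_{\loc}[0,\infty)$ and $\varsigma_k\to\varsigma$ almost everywhere. Equivalently, the primitives of $w_k$ and $\varsigma_k$ converge locally uniformly, so that $\Strings$ is metrizable.

\begin{lemma}\label{lemComp}
If the sequence $\varsigma_k(x)$ is bounded for every $x$, then the strings $(w_k,\dip_k)$ have a convergent subsequence.
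\end{lemma}

\begin{proof}
By weak compactness and Helly's theorem, we may assume that $w_k\to w$ weakly and $\varsigma_k\to\varsigma$ almost everywhere. Weak lower semicontinuity of the norms of $w_ke$ on intervals, for $e\in\C^n$, shows that $d\varsigma-w^2dx$ is non-negative.
\end{proof}

\section{The basic differential equation}

As in \cite{ek16}, we understand~\eqref{eqnString} as a system for $U=u$ and the quasi-derivative $zV=u'+zwu$. A {\em solution} is a pair $(U,V)$ of vector or matrix functions with
\begin{align}\label{eqnSys}
\begin{split}
U(x)&=U(0)+z\int_0^x(V-wU)\,dt,\\
V(x)&=V(0)+z\int_0^xwV\,dt-z\int_{[0,x)}d\varsigma\,U.
\end{split}
\end{align}
In differential form, $U'=z(V-wU)$ and $dV=wU'dx-z\,d\dip\,U$. Successive approximation yields a $2n\times2n$ fundamental matrix $Y(x,z)$ with $Y(0,z)=1$. It is entire in $z$ and bounded by $\exp(C|z|(x+\tr\varsigma(x)))$. It is also invertible, because the jumps $V\mapsto V-z\dip(\{x\})U$ are.

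For $z\neq0$, differentiating $U^*V$ gives the Lagrange identity
\begin{align}\label{eqnLag}
\im(U^*V)(0)-\im(U^*V)(x)=\im z\,\biggl(\int_0^x\frac{U'^*U'}{|z|^2}dt+\int_{[0,x)}U^*d\dip\,U\biggr).
\end{align}
Hence $\im(U^*V)$ is non-increasing when $z\in\C_+$. If it is constant on an interval, then so is $U$. Note also that a solution is trivial if $U$ vanishes on an interval.

\begin{lemma}\label{lemY}
If a sequence of strings converges, then $Y_k(x,z)\to Y(x,z)$ for all $z$ and all $x$ with $\dip(\{x\})=0$.
\end{lemma}

\begin{proof}
For fixed initial values, $U_k$ is bounded in $H^1_{\loc}$ and $V_k$ has locally bounded variation, uniformly in $k$. Along a subsequence, $U_k$ converges locally uniformly and $V_k$ converges pointwise and boundedly. We can therefore pass to the limit in~\eqref{eqnSys}, which identifies the limit.
\end{proof}

\begin{lemma}\label{lemBound}
For every $M>0$ there is a constant $C$ with the following property. If $\tr\varsigma(1)\leq M$ and a matrix solution for $z=\I$ satisfies $U(0)=1$ and $\im(U^*V)(1)\geq0$, then $|V(0)|\leq C$.
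\end{lemma}

\begin{proof}
Otherwise take a sequence of counterexamples, cut the strings off at $1$ and divide the solutions by $|V_k(0)|$. Lemmas~\ref{lemComp} and~\ref{lemY} produce a non-trivial solution with $U(0)=0$ and $\im(U^*V)\geq0$ on $[0,1)$. This contradicts~\eqref{eqnLag}.
\end{proof}

\section{The Weyl--Titchmarsh function}\label{secWT}

\begin{lemma}\label{lemWT}
For every string and $z\in\C_+$ there is exactly one matrix $m(z)$ such that the solution with $U(0)=1$ and $V(0)=m(z)$ satisfies $\im(U^*V)\geq0$ on $[0,\infty)$. The function $m$ belongs to $\Nevan$ and
\begin{align}\label{eqnEnergy}
\frac{\im m(z)}{\im z}=\int_0^\infty\frac{U'^*U'}{|z|^2}dt+\int_{[0,\infty)}U^*d\dip\,U.
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eqnLag}, a solution with $U(0)=U(x)=0$ is trivial. Hence there is a unique matrix $m_x(z)$ such that the solution with initial values $1$ and $m_x(z)$ satisfies $U(x)=0$. For this solution, $\im(U^*V)\geq0$ on $[0,x]$. The functions $m_x$, $x\geq1$, are thus Herglotz--Nevanlinna functions, and they form a normal family by Lemma~\ref{lemBound}. Each limit point as $x\to\infty$ has the required property.

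This property implies $U'\in L^2(0,\infty)$. For any solution with $U'\in L^2(0,\infty)$, the monotone function $\im(U^*V)=\im(U^*U'/z)$ tends to zero, since $|U(x)|^2\leq C(1+x)$ makes $|U^*U'|^2/(1+x)$ integrable. This proves~\eqref{eqnEnergy}. Applied to the difference of two candidates, it also proves uniqueness. In particular, $m_x\to m$.

Finally, let $z=\I\eta$ and $\eta\downarrow0$. Then $zV(0)\to-\mu(\{0\})$, and~\eqref{eqnSys} shows that $U'\to-\mu(\{0\})$ in $L^2_{\loc}$. By~\eqref{eqnEnergy}, we have $x|\mu(\{0\})|^2\leq\tr\mu(\{0\})$ for every $x$, so that $\mu(\{0\})=0$.
\end{proof}

We call $m$ the {\em Weyl--Titchmarsh function} and, from now on, reserve $(U,V)$ for the corresponding solution. The matrix $U(x,z)$ is invertible. Indeed, if $U(x,z)e=0$, then $e^*\im(U^*V)e$ vanishes on $[x,\infty)$, and so does $Ue$. It follows that $m(x,z)=V(x,z)U(x,z)^{-1}$ is the Weyl--Titchmarsh function of the shifted string $(w(x+\cdot),\dip(x+\cdot))$. As functions of $x$, these quantities satisfy
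\begin{align}\label{eqnRic}
U'=z(m-w)U,\qquad dm=-z\bigl((m-w)^2dx+d\dip\bigr).
\end{align}

Three more facts are immediate from~\eqref{eqnSys} and Lemma~\ref{lemWT}. Adding a constant $a$ to $w$ and a point mass $b$ at zero to $\dip$ adds $a+bz$ to $m$. If $w$ is constant and $d\dip=c^2dx$ with a constant $c\geq0$, then $m=w+\I c$. And for $r$, $t>0$, the string with
\begin{align}\label{eqnScale}
\tilde w(x)=r\,w(rtx),\qquad \tilde\varsigma(x)=\frac rt\,\varsigma(rtx)\qquad\text{has}\qquad \tilde m(z)=r\,m(z/t).
\end{align}

\begin{proposition}\label{propCont}
The map $\Xi\colon\Strings\to\Nevan$, $(w,\dip)\mapsto m$, is continuous. If $m_k$ converges in $\Nevan$, then the corresponding strings have a convergent subsequence.
\end{proposition}

\begin{proof}
If the strings converge, then the $m_k$ form a normal family by Lemma~\ref{lemBound}. By Lemma~\ref{lemY}, each limit point has the property that characterizes $m$.

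For the second claim, put $\kappa=\eta\tr\im m(\I\eta)$. We show that
\begin{align}\label{eqnApriori}
x\kappa\leq\tfrac1{64}\quad\text{implies}\quad\tr\varsigma(x)\leq C,
\end{align}
where $C$ depends only on $x$, $\eta$ and a bound for $|m(\I\eta)|$. Let $z=\I\eta$ and take norms on $[0,x)$. From~\eqref{eqnEnergy} we get $\|U'\|_{L^2}^2\leq\kappa$, hence $\|U-1\|\leq1/8$, and then $\tr\dip([0,x))\leq2\kappa/\eta^2$. The differential form of~\eqref{eqnSys} now gives
\begin{align*}
\sup|V|\leq|m(\I\eta)|+\sqrt\kappa\,\|w\|_{L^2}+4\kappa/\eta,\qquad \tfrac78\|w\|_{L^2}\leq\sqrt x\,\sup|V|+\sqrt\kappa/\eta.
\end{align*}
Since $\sqrt{x\kappa}\leq1/8$, this proves~\eqref{eqnApriori}. If $m_k\to m\in\Nevan$ and $x$ is given, we can fix $\eta$ so small that~\eqref{eqnApriori} applies for all large $k$. It remains to use Lemma~\ref{lemComp}.
\end{proof}

For any string we write $d\dip=c^2dx+d\dip_{\mathrm s}$, where $c\geq0$ and $\dip_{\mathrm s}$ is singular, and set
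\begin{align*}
\gamma=w+\I c.
\end{align*}

\begin{corollary}\label{corAsym}
The following statements hold as $\eta\to\infty$.
\begin{enumerate}
\item $m(\I\eta)/(\I\eta)\to\dip(\{0\})$.
\item If $m(\I\eta)=O(1/\eta)$, then $\varsigma(x)=0$ for some $x>0$.
\item $m(\,\cdot\,,\I\eta)\to\gamma$ in $L^1_{\loc}[0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use~\eqref{eqnScale} with $t=1/\eta$. For $r=1/\eta$, the rescaled strings converge to $(0,\dip(\{0\})\delta_0)$, which gives~(i). For $r=\eta$, the estimate~\eqref{eqnApriori} shows that $\eta^2\varsigma(x)$ stays bounded when $x$ is small, which gives~(ii). For $r=1$, the rescalings of the string shifted to a Lebesgue point $x$ converge to a constant string. Hence $m(x,\I\eta)\to\gamma(x)$ almost everywhere. Finally, let
\begin{align*}
M(x)=1+\sup_{0<y\leq1}y^{-1}\tr(\varsigma(x+y)-\varsigma(x)).
\end{align*}
With $r=M(x)^{-1/2}$, Lemma~\ref{lemBound} gives $|m(x,\I\eta)|\leq CM(x)^{1/2}$ for $\eta\geq1$. This bound is locally integrable by the weak type estimate for the maximal function, and~(iii) follows.
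\end{proof}

\section{The inverse spectral problem}\label{secIP}

We begin with rational functions. The point of the following algorithm is that one may always remove the largest admissible {\em scalar} length, and that doing so lowers the degree.

\begin{lemma}\label{lemRat}
Every rational $m\in\Nevan$ is the Weyl--Titchmarsh function of exactly one string. For this string, $\omega$ and $\dip$ are finite sums of point masses.
\end{lemma}

\begin{proof}
Write $m(z)=a+bz+m_0(z)$ with $m_0(z)=B^*(T-z)^{-1}B$, where $T$ is an invertible Hermitian $N\times N$ matrix and $B$ is an $N\times n$ matrix. We use induction on $N$. By Corollary~\ref{corAsym}~(i), any string for $m$ has $\dip(\{0\})=b$. After subtracting $a$ and $b$, it is therefore enough to treat $m_0$. If $m_0=0$, then~\eqref{eqnEnergy} and~\eqref{eqnSys} show that $w=0$ and $\dip=0$ is the only solution.

Otherwise let $\ell=\|B\|^{-2}$ and $G=1-\ell BB^*$. This matrix is non-negative and has rank less than $N$. For $z\in\C_+$ the matrix $T-zG$ is invertible, hence so is $1+\ell zm_0(z)$, and
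\begin{align}\label{eqnStep}
m_1(z):=m_0(z)\bigl(1+\ell zm_0(z)\bigr)^{-1}=B^*(T-zG)^{-1}B.
\end{align}
With $S=G^{1/2}T^{-1}G^{1/2}$ we have
\begin{align*}
(T-zG)^{-1}=T^{-1}+zT^{-1}G^{1/2}(1-zS)^{-1}G^{1/2}T^{-1}.
\end{align*}
Thus $m_1$ has the same form as $m$, with $N$ replaced by the rank of $S$. By induction, it belongs to exactly one string. If $\varsigma(\ell)=0$, then the solution with initial values $1$ and $m_0$ is $(1+xzm_0,m_0)$ on $[0,\ell]$. Hence placing the string for $m_1$ behind an empty interval of length $\ell$ gives a string for $m_0$.

Conversely, take any string for $m_0$ and let $\ell'$ be the largest number with $\varsigma(\ell')=0$. Since $1+\I\eta\ell'm_0(\I\eta)\to1-\ell'B^*B$, the inequality $\ell'<\ell$ would imply $m(\ell',\I\eta)=O(1/\eta)$. By Corollary~\ref{corAsym}~(ii), this contradicts the choice of $\ell'$. So $\varsigma(\ell)=0$ and $m(\ell,z)=m_1(z)$, which determines the string.
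\end{proof}

\begin{theorem}\label{thmIP}
The map $\Xi\colon\Strings\to\Nevan$ is onto. The functions with exactly one preimage form a dense $G_\delta$ subset of $\Nevan$ that contains all rational functions in $\Nevan$.
\end{theorem}

\begin{proof}
Discretizing the spectral measure shows that rational functions are dense in $\Nevan$. Hence $\Xi$ is onto by Lemma~\ref{lemRat} and Proposition~\ref{propCont}. The same proposition shows that the set of all $m$ for which $\Xi^{-1}(m)$ has diameter less than $1/k$ is open. The intersection of these sets contains the rational functions.
\end{proof}

Note that $\Nevan$ is a Baire space. It is a $G_\delta$ subset of the Polish space of all Herglotz--Nevanlinna functions, since $\tr\mu(\{0\})$ is upper semicontinuous.

\section{Elliptic strings}\label{secEll}

Let $\HH$ be the set of matrices with positive definite imaginary part. We call a string {\em elliptic} if $\dip_{\mathrm s}=0$ and $\gamma$ belongs to $H^1_{\loc}[0,\infty)$ and takes values in $\HH$. For $c>0$ put
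\begin{align*}
L_cX=cX+Xc,\qquad q_c(X)=\tfrac12\tr c^{-1}(XX^*+X^*X).
\end{align*}
The {\em energy} of an elliptic string is
\begin{align*}
\cE=\int_0^\infty q_c(L_c^{-1}\gamma')\,dx=\int_0^\infty\sum_{j,k}\frac{|\gamma'_{jk}|^2}{2c_jc_k(c_j+c_k)}\,dx,
\end{align*}
where $c_j$ are the eigenvalues of $c(x)$ and the entries of $\gamma'(x)$ refer to an orthonormal eigenbasis. We {\em freeze} an elliptic string at $x_1$ by replacing $\gamma$ with $\gamma(x_1)$ on $[x_1,\infty)$.

For $m$, $\gamma\in\HH$ and $c=\im\gamma$, we introduce
\begin{align}\label{eqnRD}
\begin{split}
R&=c^{-1/2}(\gamma-m)(m-\gamma^*)^{-1}c^{1/2},\\
D(m,\gamma)&=\log\frac{|\det(m-\gamma^*)|^2}{\det(2\im m)\det(2\im\gamma)}=-\log\det(1-R^*R).
\end{split}
\end{align}
The matrix $R$ is a contraction and $D\geq|R|^2$. On compact subsets of $\HH\times\HH$, the function $D$ is smooth and comparable to $|m-\gamma|^2$. If $\im m$ is singular, we set $D=\infty$. The {\em Szeg\H{o} class} consists of all $m\in\Nevan$ for which
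\begin{align*}
\cQ(m,\gamma_0)=\frac1\pi\int_\R D(m(\lambda+\I0),\gamma_0)\,d\lambda
\end{align*}
is finite for some $\gamma_0\in\HH$.

We first record the high energy behavior of elliptic strings. Let $R(x,z)$ be given by~\eqref{eqnRD} with $m(x,z)$ and $\gamma(x)$.

\begin{lemma}\label{lemEll}
Consider an elliptic string, let $x_1>0$ and write $y=\im z$.
\begin{enumerate}
\item As $y\to\infty$, we have $m(x,z)\to\gamma(x)$ uniformly in $\re z$ and $x\in[0,x_1]$.
\item For large $y$, freezing at $x_1$ changes $m(z)$ by at most $C\E^{-\varepsilon y}$.
\item If the string is frozen at $x_1$ and $X=m(\,\cdot\,,\I\eta)-\gamma$, then $\eta^{1/2}X\to0$ uniformly and $\eta X\to L_c^{-1}\gamma'$ in $L^2(0,x_1)$ as $\eta\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $F_\pm$ by $F_++F_-=c^{1/2}U$ and $F_+-F_-=-\I c^{-1/2}(V-wU)$. Then $R=F_-F_+^{-1}$. By~\eqref{eqnSys}, we have $F_\pm'=\pm\I zcF_\pm$ up to linear terms in $F_+$ and $F_-$ whose coefficients do not depend on $z$ and are $O(|\gamma'|)$ on compact intervals. Therefore
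\begin{align}\label{eqnRicR}
R'=-\I zL_cR+\Gamma(x,R),
\end{align}
where $\Gamma$ is a quadratic polynomial in $R$ with coefficients of the same kind. Since $\|R\|\leq1$, we get $|R|'\geq\varepsilon y|R|-C|\gamma'|$ and thus
\begin{align*}
|R(x,z)|\leq\E^{-\varepsilon y(x_1-x)}|R(x_1,z)|+C\int_x^{x_1}\E^{-\varepsilon y(t-x)}|\gamma'(t)|\,dt.
\end{align*}
Used with $x_1+1$ in place of $x_1$, this proves~(i). The difference $\Delta$ of two contractive solutions of~\eqref{eqnRicR} satisfies $|\Delta|'\geq(\varepsilon y-C|\gamma'|)|\Delta|$, which proves~(ii).

For a frozen string, $R(x_1,z)=0$. The above bound then shows that $\eta^{1/2}X\to0$ uniformly and that $\eta X$ is bounded in $L^2$. By~\eqref{eqnRic},
\begin{align*}
X'=\eta L_cX-h,\qquad X(x_1)=0,\qquad h=\gamma'+\I\eta X^2,
\end{align*}
and $h\to\gamma'$ in $L^2$. The solution operators $h\mapsto\eta X$ of this linear equation are uniformly bounded on $L^2$. They converge to $L_c^{-1}$ on continuous functions, hence strongly.
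\end{proof}

Let $dP_\eta=\pi^{-1}\eta(\lambda^2+\eta^2)^{-1}d\lambda$. If $\im m(\lambda+\I0)>0$ almost everywhere, we define the entropy
\begin{align*}
\cK(m,\eta)=\log\det\im m(\I\eta)-\int_\R\log\det\im m(\lambda+\I0)\,dP_\eta(\lambda).
\end{align*}
It is non-negative by concavity of $\log\det$. As $\det(m-\gamma_0^*)$ is outer, we have
\begin{align}\label{eqnKQ}
\eta\,\cK(m,\eta)+\eta\,D(m(\I\eta),\gamma_0)=\eta\int_\R D(m,\gamma_0)\,dP_\eta\nearrow\cQ(m,\gamma_0),\qquad\eta\to\infty.
\end{align}
The next lemma holds for arbitrary strings.

\begin{lemma}\label{lemStep}
If one of the functions $m$ and $m(x,\cdot\,)$ has a positive definite imaginary part almost everywhere on $\R$, then so does the other. In this case, with $\beta=\im m(\,\cdot\,,\I\eta)$ and $X=m(\,\cdot\,,\I\eta)-\gamma$,
\begin{align*}
\cK(m,\eta)\geq\cK(m(x,\cdot\,),\eta)+\eta\int_0^xq_\beta(X)\,dt+\eta\int_{[0,x)}\tr\beta^{-1}d\dip_{\mathrm s}.
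\end{align*}
Equality holds if $\dip$ has no point masses.
\end{lemma}

\begin{proof}
Both $U(x,z)$ and its inverse are sums of products of blocks of $Y(x,z)^{\pm1}$ and Herglotz--Nevanlinna functions. By Appendix~\ref{app}, the function $\det U(x,\cdot\,)$ is therefore $\E^{\I\tau z}$ times an outer function, for some $\tau\in\R$. Equation~\eqref{eqnRic} gives
\begin{align*}
\log|\det U(x,\I\eta)|=-\eta\int_0^x\tr\beta\,dt,
\end{align*}
so that $\tau=\int_0^x\tr c\,dt$ by Corollary~\ref{corAsym}~(iii). For almost all real $\lambda$, identity~\eqref{eqnLag} shows that $U^*\im m(x,\lambda+\I0)\,U=\im m(\lambda+\I0)$. This proves the first claim. Point masses do not affect these boundary values, so $\beta$ and its right-hand limits are invertible. Integrating with respect to $P_\eta$, we obtain
\begin{align*}
\cK(m,\eta)=\cK(m(x,\cdot\,),\eta)+\log\frac{\det\beta(0)}{\det\beta(x)}+2\eta\int_0^x\tr(\beta-c)\,dt.
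\end{align*}
With $\alpha=\re X$, the imaginary part of~\eqref{eqnRic} reads $d\beta=\eta(\beta^2-\alpha^2)dt-\eta\,d\dip$. The chain rule, together with concavity of $\log\det$ at the jumps, yields
\begin{align*}
\log\frac{\det\beta(0)}{\det\beta(x)}\geq\eta\int_0^x\tr\bigl(\beta^{-1}(\alpha^2+c^2)-\beta\bigr)dt+\eta\int_{[0,x)}\tr\beta^{-1}d\dip_{\mathrm s}.
\end{align*}
It remains to note that $\tr(\beta^{-1}(\alpha^2+c^2)+\beta-2c)=q_\beta(X)$.
\end{proof}

\begin{theorem}\label{thmSum}
Let $m$ be the Weyl--Titchmarsh function of a string and $\gamma_0\in\HH$. Then $\cQ(m,\gamma_0)$ is finite if and only if the string is elliptic, has finite energy and satisfies $\gamma(0)=\gamma_0$. In this case, $\cQ(m,\gamma_0)=\cE$.
\end{theorem}

\begin{proof}
{\em Sufficiency.} For a string frozen at $x_1$, the function $m(x_1,\cdot\,)$ is constant and has entropy zero. Lemma~\ref{lemStep}, Lemma~\ref{lemEll}~(iii) and~\eqref{eqnKQ} then give $\cQ(m,\gamma(0))=\cE$. In general, we freeze at $x_1$ and let $x_1\to\infty$. The integral in~\eqref{eqnKQ} is lower semicontinuous in $m$ by Appendix~\ref{app}, so $\cQ(m,\gamma(0))\leq\cE$.

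{\em Necessity.} Suppose that $\cQ=\cQ(m,\gamma_0)$ is finite. By~\eqref{eqnKQ} and Lemma~\ref{lemStep}, we have $m(\I\eta)\to\gamma_0$ and
\begin{align}\label{eqnQBound}
\int_0^\infty q_\beta(\eta X)\,dt+\eta^2\int_{[0,\infty)}\tr\beta^{-1}d\dip_{\mathrm s}\leq\cQ,\qquad\eta>0.
\end{align}

Fix $x_1>0$. We claim that there is a compact set $\Omega_0\subset\HH$ containing $\gamma_0$ with the following property. If $x\leq x_1$ and $\gamma$ is an $\HH$-valued $H^1$ function on $[0,x]$ with $\gamma(0)=\gamma_0$ and energy at most $\cQ$ there, then $\gamma([0,x])\subseteq\Omega_0$. Indeed, the derivative of an ordered eigenvalue $c_j$ is almost everywhere an eigenvalue of the compression of $c'$ to its eigenspace. Hence the integral of $|(c_j^{-1/2})'|^2$ is at most $\cQ$, which bounds $c_j$ from below. If $c_j(t)=\rho^{-2}$, then $c_j(t-s)\geq(\rho+\sqrt{\cQ s})^{-2}$ for $0\leq s\leq t$. For small $\rho$, the case $s=t$ keeps $t$ away from zero, and then the integral of $c_j^2$ would exceed $\tr\varsigma(x_1)$. So $c_j$ is bounded from above too. Now the energy bounds $\gamma'$ in $L^2$, and the claim follows.

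Let $\Omega\subset\HH$ be a compact neighborhood of $\Omega_0$. For large $\eta$, let $x_\eta\leq x_1$ be maximal such that the left-continuous function $m(\,\cdot\,,\I\eta)$ stays in $\Omega$ on $[0,x_\eta]$. By~\eqref{eqnQBound}, both $\int_0^{x_\eta}|\eta X|^2dt$ and $\eta^2\tr\dip_{\mathrm s}([0,x_\eta])$ are bounded. Equation~\eqref{eqnRic} reads
\begin{align*}
dm=(\eta L_cX-\I\eta X^2)\,dt-\I\eta\,d\dip_{\mathrm s}.
\end{align*}
Since $|c-\beta|\leq|X|$, the measures $dm$ and $L_\beta(\eta X)\,dt$ differ by $O(1/\eta)$ in total variation on $[0,x_\eta]$. Continue $m(\,\cdot\,,\I\eta)$ by a constant and $\eta X$ by zero beyond $x_\eta$. Along a subsequence, $x_\eta\to x_*$, the function $\eta X$ converges weakly in $L^2$ to some $X_*$, and $m(\,\cdot\,,\I\eta)$ converges uniformly to an $H^1$ function. Because $X\to0$ in $L^2$, this limit represents $\gamma$ on $[0,x_*]$. Moreover, $\gamma(0)=\gamma_0$, $\gamma'=L_cX_*$ and $\dip_{\mathrm s}([0,x_*))=0$.

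By~\eqref{eqnQBound} and weak lower semicontinuity, the energy on $[0,x_*]$ is at most $\cQ$. Hence $\gamma(x_*)\in\Omega_0$. The right-hand limit $m(x_\eta+,\I\eta)$ tends to $\gamma(x_*)$ and thus eventually lies in the interior of $\Omega$. This forces $x_\eta=x_1$. As $x_1$ was arbitrary, the string is elliptic with $\cE\leq\cQ$.
\end{proof}

For $n>1$, the usual Phragm\'en--Lindel\"of proof of uniqueness breaks down, because different components grow at different exponential rates. We use $D$ as a Lyapunov functional instead.

\begin{theorem}\label{thmUniq}
Two elliptic strings with the same Weyl--Titchmarsh function are equal.
\end{theorem}

\begin{proof}
If the strings agree on $[0,x]$, then the strings shifted by $x$ again satisfy the hypothesis. So it suffices to prove that they agree near zero. Freeze both at $1$, denote the resulting functions by $m_1(x,z)$ and $m_2(x,z)$, and put $\Delta=m_1-m_2$ and $d=\gamma_1-\gamma_2$. By Lemma~\ref{lemEll}, we have $d(0)=0$. Furthermore, for all large $\tau$ and $\im z\geq\tau$, the values $m_j(x,z)$ and $\gamma_j(x)$ lie in a fixed compact convex subset of $\HH$ and $|\Delta(0,z)|\leq C\E^{-\varepsilon\tau}$. Theorem~\ref{thmSum} and $D\geq|R|^2$ show that the bounded analytic function $R_2(x,\cdot\,)$ is bounded in the Hardy space $H^2$, uniformly in $x$. Hence
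\begin{align}\label{eqnL2}
\int_\R|m_2(x,\lambda+\I\tau)-\gamma_2(x)|^2d\lambda\leq C.
\end{align}
Here and below, the constants do not depend on $\tau$.

We differentiate $D=D(m_1,m_2)$ with respect to $x$ at $z=\lambda+\I\tau$ by means of~\eqref{eqnRic}. The result is linear in $(\lambda,\tau)$. Put $w_d=w_1-w_2$ and
\begin{align*}
\Pi(m_1,m_2)=\tr\,(m_1-m_2^*)^{-1}\bigl(w_dm_1+m_2^*w_d-w_1^2-c_1^2+w_2^2+c_2^2\bigr).
\end{align*}
For $\tau=0$, one computes
\begin{align*}
\bigl(\log\det(m_1-m_2^*)\bigr)'&=-\lambda\tr(m_1-w_1+m_2^*-w_2)+\lambda\Pi(m_1,m_2),\\
\bigl(\log\det\im m_j\bigr)'&=-2\lambda\re\tr(m_j-w_j),
\end{align*}
so the coefficient of $\lambda$ in $D'$ is $2\re\Pi(m_1,m_2)$. Since $D$ vanishes to second order on the diagonal, its two partial gradients are $O(|\Delta|)$ and their sum is $O(|\Delta|^2)$. The coefficient of $\tau$ is therefore $O(|\Delta|^2+|d||\Delta|)$. Next, $\Pi(m_2,m_2)$ is purely imaginary, and $\Pi$ and its derivatives are $O(|d|)$. With
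\begin{align*}
g(z)=\Pi(m_1(x,z),\gamma_2(x))-\Pi(m_2(x,z),\gamma_2(x)),
\end{align*}
we arrive at
\begin{align}\label{eqnDprime}
D'=2\lambda\re g+O\bigl(|\lambda||d||\Delta||m_2-\gamma_2|+\tau|\Delta|^2+\tau|d||\Delta|\bigr).
\end{align}

The function $g$ is bounded and analytic for $\im z\geq\tau$, with $|g|\leq C|d||\Delta|$. To find its limit at $\I\infty$, note that
\begin{align*}
\Pi(m,\gamma_2)=\tr w_d+\tr\,(m-\gamma_2^*)^{-1}S,\qquad S=-\I L_{c_2}d^*+O(|d|^2),
\end{align*}
where $S$ does not depend on $m$. As $(\gamma_1-\gamma_2^*)^{-1}-(2\I c_2)^{-1}=\frac14c_2^{-1}dc_2^{-1}+O(|d|^2)$, we get
\begin{align*}
g(\I\infty)=-\tfrac\I2q_{c_2}(d)+O(|d|^3).
\end{align*}
Let $k_\eta(\lambda)=\pi^{-1}\bigl((\lambda^2+\tau^2)^{-1}-(\lambda^2+\eta^2)^{-1}\bigr)$ for $\eta>\tau$. By the residue theorem,
\begin{align*}
\int_\R2\lambda\re g(\lambda+\I\tau)\,k_\eta(\lambda)\,d\lambda&=2\im g(\I\tau+\I\eta)-2\im g(2\I\tau).
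\end{align*}
As $\eta\to\infty$, the first term on the right tends boundedly to $-q_{c_2}(d)+O(|d|^3)$. Since $d(0)=0$, this is at most $-\varepsilon|d|^2$ on some interval $[0,x_0]$.

Now define
\begin{align*}
E(x)=\frac1\pi\int_\R\frac{D(m_1,m_2)(x,\lambda+\I\tau)}{\lambda^2+\tau^2}\,d\lambda.
\end{align*}
The Poisson formula gives $|\Delta(x,2\I\tau)|^2\leq C\tau E(x)$. Integrate~\eqref{eqnDprime} against $k_\eta$ and over $[0,x]$, estimate the error terms by the Cauchy--Schwarz inequality and~\eqref{eqnL2}, and let $\eta\to\infty$. For $x\leq x_0$ this yields
\begin{align*}
E(x)+\varepsilon\int_0^x|d|^2dt\leq E(0)+C\int_0^x\bigl(\tau E+|d|\sqrt{\tau E}\bigr)dt.
\end{align*}
By Gronwall's lemma, $\int_0^x|d|^2dt\leq C\E^{C\tau x}E(0)\leq C\E^{(Cx-\varepsilon)\tau}$. Letting $\tau\to\infty$, we conclude that $d$ vanishes near zero.
\end{proof}

Theorems~\ref{thmIP}, \ref{thmSum} and~\ref{thmUniq} combine to give the following result.

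\begin{corollary}\label{corBij}
Every function in the Szeg\H{o} class is the Weyl--Titchmarsh function of exactly one string in $\Strings$. This is a bijection between the Szeg\H{o} class and the elliptic strings of finite energy.
\end{corollary}

\section{Non-negative strings}\label{secPos}

We call a string a {\em Krein string} if $\dip=0$ and $\omega$ is a non-negative matrix measure, that is, if $w$ is non-negative and non-decreasing.

\begin{theorem}\label{thmKrein}
The Weyl--Titchmarsh functions of Krein strings are exactly the Stieltjes functions in $\Nevan$.
\end{theorem}

\begin{proof}
For a Krein string, integrate by parts with the solution that defines $m_x$ in the proof of Lemma~\ref{lemWT}. This gives $\im(zm_x(z))=\im z\int U^*d\omega\,U\geq0$. Hence $zm(z)$ is a Herglotz--Nevanlinna function and $m$ is a Stieltjes function.

A rational function as in the proof of Lemma~\ref{lemRat} is a Stieltjes function if and only if $a\geq0$, $b=0$ and $T$ can be chosen positive. Then~\eqref{eqnStep} is analytic and non-negative on the negative axis, so $m_1$ is a Stieltjes function as well. By induction, the algorithm produces a Krein string. A general Stieltjes function in $\Nevan$ is a limit of rational ones, and we may assume that their strings converge. The functions $w_k$ are monotone and bounded in $L^2_{\loc}$, hence locally bounded. By Helly's theorem they converge strongly in $L^2_{\loc}$. Thus the limit has $\dip=0$ and is a Krein string.
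\end{proof}

If $m$ belongs to the Krein string $\omega$, then $zm(z^2)$ belongs to the string with $w=0$ and $\dip=\omega$, as one sees from the functions $m_x$. The previous section therefore has the following consequence.

\begin{corollary}\label{corDensity}
Two Krein strings with everywhere positive definite densities in $H^1_{\loc}[0,\infty)$ and the same Weyl--Titchmarsh function are equal. If $m\in\Nevan$ is a Stieltjes function and $zm(z^2)$ lies in the Szeg\H{o} class, then $m$ belongs to exactly one Krein string, and this string has such a density.
\end{corollary}

\section{Failure of uniqueness}\label{secNonU}

In this concluding section, $n=2$. We use self-similar strings, for which both the coefficients and the spectral data depend on finitely many parameters. Let
\begin{align*}
\omega_0=\sum_{j\in\Z}2^j\delta_{2^j},\qquad\omega_1=\sum_{j\in\Z}2^j\delta_{3\cdot2^{j-1}},\qquad\omega=\omega_0\,ee^*+\frac{2y}3\,\omega_1\,vv^*,
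\end{align*}
where $e=(1,0)^\top$, $v=(\sin\vartheta,\cos\vartheta)^\top$ and $y\in[8,32]$. The Krein string $\omega$ depends continuously on $(y,\vartheta)$ and is diagonal for $\vartheta=0$.

For $\lambda>0$, let $\psi(x,\lambda)$ be the analytic continuation of $U(x,z)$ to $z=-\lambda$. Let $\psi_0(x,\lambda)$ be the corresponding function for the scalar string $\omega_0$, and let $h(\lambda)$ be the value of its Weyl--Titchmarsh function at $-\lambda$. The function $\psi_0(\,\cdot\,,\lambda)$ is positive, decreasing and convex, so that $\int\psi_0\,d\omega_0=h$. Self-similarity implies
\begin{align}\label{eqnSelf}
m(4z)=\tfrac12m(z),\qquad h(4\lambda)=\tfrac12h(\lambda),\qquad\psi_0(2x,\lambda)=\psi_0(x,4\lambda).
\end{align}
We write $h_s(\lambda)=h(s\lambda)$. For $\vartheta=0$, rescaling shows that
\begin{align}\label{eqnDiag}
\psi(x,\lambda)=\operatorname{diag}\bigl(\psi_0(x,\lambda),\psi_0(\tfrac23x,y\lambda)\bigr),\qquad m(-\lambda)=\operatorname{diag}\bigl(h(\lambda),\tfrac{2y}3h_y(\lambda)\bigr).
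\end{align}

\begin{lemma}\label{lemTwo}
There are $p$, $\lambda_0>0$ such that $h(\lambda)=p\sum_{j\in\Z}2^j(\lambda+4^j\lambda_0)^{-1}$. For $(y,\vartheta)$ near $(16,0)$, we have
\begin{align*}
m(-\lambda)=h_{s_1}(\lambda)B_1+h_{s_2}(\lambda)B_2
\end{align*}
with real symmetric matrices $B_1$, $B_2$ and numbers $s_1$, $s_2$ that tend to $1$ as $(y,\vartheta)\to(16,0)$.
\end{lemma}

\begin{proof}
Keep only the masses with $|j|\leq N$, and write them as $v_iv_i^*$ at the points $x_i$. Let $W$ be the matrix with columns $v_i$ and $G_{ik}=\min(x_i,x_k)\,v_i^*v_k$. Solving~\eqref{eqnSys} shows that this truncated string has the Weyl--Titchmarsh function $W(1-zG)^{-1}W^*$.

The matrix $G$ is comparable to its diagonal, uniformly in $N$. The upper bound follows from Schur's test, since $|G_{ik}|^2\leq G_{ii}G_{kk}\,x_i/x_k$ for $x_i<x_k$. For the lower bound, write
\begin{align*}
\xi^*G\xi=\int_0^\infty\Bigl|\sum_{x_i>x}\xi_iv_i\Bigr|^2dx
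\end{align*}
and note that the sum jumps by $\xi_iv_i$ at $x_i$ and is constant on adjacent intervals of length $x_i/4$. The diagonal entries of $G$ are $4^j$ and $y4^j$. By the minimax principle, $G$ has at most $2k+C$ eigenvalues in $(4^{-k},1)$, with $C$ independent of $k$ and $N$. So the spectral measure of the truncated string is a sum of at most $2k+C$ point masses of rank one on $(1,4^k)$.

This property survives the vague limit $N\to\infty$. By~\eqref{eqnSelf}, the spectral measure of $\omega$ satisfies $\mu(4M)=2\mu(M)$ for Borel sets $M$. Hence it is a sum of at most two point masses of rank one on each interval $[t,4t)$. Moreover, $m(-\lambda)\to0$ as $\lambda\to\infty$, so there is no constant term. The same argument gives one point mass per period for $\omega_0$, which is the formula for $h$.

At $(16,0)$, the mass of $\mu$ at $\lambda_0$ is positive definite by~\eqref{eqnDiag} and~\eqref{eqnSelf}. By Proposition~\ref{propCont}, the two masses in $[\lambda_0/2,2\lambda_0)$ are therefore located near $\lambda_0$ for nearby parameters. We denote their positions by $\lambda_0/s_1$ and $\lambda_0/s_2$.
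\end{proof}

\begin{lemma}\label{lemDet}
The functions $A_i(\lambda)=\int\det\psi(x,\lambda)\,d\omega_i(x)$, $i=0,1$, depend continuously on $(y,\vartheta)$. Up to a scalar multiple of the identity,
\begin{align*}
m(-\lambda)=A_0(\lambda)\,ee^*+\tfrac{2y}3A_1(\lambda)\,vv^*.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eqnRic}, we have $\psi'=-\lambda M\psi$, where $M(x)\geq0$ is the value at $-\lambda$ of the Weyl--Titchmarsh function of the Krein string $\omega(x+\cdot\,)$. Thus $\chi=\det\psi$ is positive and non-increasing. The matrix $Z=\psi'\operatorname{adj}\psi=-\lambda\chi M$ is non-positive and has trace $\chi'$. Since the adjugate is linear on $2\times2$ matrices,
\begin{align}\label{eqnZ}
dZ=\lambda\chi\,d\omega+\det\psi'\,dx,\qquad\det\psi'=\lambda^2\chi\det M\geq0,
\end{align}
where the last term in $dZ$ is scalar. Taking traces gives $d\chi'\geq\lambda\chi\,d\omega_0$. In particular, $\chi$ is convex, so $\chi'$ and $Z$ vanish at infinity. Integrating~\eqref{eqnZ} now gives the stated formula.

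The function $\chi-\psi_0$ is bounded, vanishes at zero and is convex wherever it is positive. Hence $\chi\leq\psi_0$, which dominates the terms of both series $A_0$ and $A_1$. Each term is continuous in the parameters by Lemma~\ref{lemY} and Proposition~\ref{propCont}.
\end{proof}

\begin{theorem}\label{thmNonU}
For every sufficiently small $\vartheta>0$ there is a $y$ such that the Weyl--Titchmarsh function of $\omega$ is diagonal in some orthonormal basis of $\R^2$, although $\omega$ is not diagonal in any. Consequently, for every $n\geq2$ there are different real Krein strings with the same Weyl--Titchmarsh function.
\end{theorem}

\begin{proof}
Since $h$ has poles, the functions $h$ and $\lambda h'$ are linearly independent. We can thus choose $\lambda_1$, $\lambda_2>0$ such that $h\wedge\lambda h'\neq0$, where
\begin{align*}
f\wedge g=f(\lambda_1)g(\lambda_2)-f(\lambda_2)g(\lambda_1).
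\end{align*}
As $s_1$, $s_2\to1$, we then have
\begin{align}\label{eqnWedge}
h_{s_1}\wedge h_{s_2}=(s_2-s_1)\bigl(h\wedge\lambda h'+o(1)\bigr).
\end{align}

We first compute $A_0\wedge A_1$ for $\vartheta=0$. Integration by parts gives
\begin{align*}
H_s(\lambda):=\int\psi_0(x,\lambda)\psi_0(x,s\lambda)\,d\omega_0(x)=\frac{sh_s(\lambda)-h(\lambda)}{s-1},\qquad s\neq1.
\end{align*}
Insert~\eqref{eqnDiag} into the definition of $A_0$ and $A_1$. Since $\psi_0$ is affine between consecutive powers of two, \eqref{eqnSelf} yields
\begin{align*}
A_0=\tfrac23H_{y/4}+\tfrac13H_y,\qquad A_1=\tfrac14H_{y/4}+\tfrac12H_y.
\end{align*}
With $h_{y/4}=2h_y$ and $h_{y/16}=4h_y$, we obtain
\begin{align*}
A_0\wedge A_1=\tfrac14H_{y/4}\wedge H_y=-\frac{y}{8(y-1)(y-4)}\,h\wedge h_{y/16}.
\end{align*}
By~\eqref{eqnWedge}, this changes sign at $y=16$. By continuity, for every small $\vartheta>0$ there is a $y$ such that $A_0\wedge A_1=0$, and we can arrange that $y\to16$ as $\vartheta\to0$.

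For these parameters, Lemmas~\ref{lemTwo} and~\ref{lemDet} give two expressions for the same commutator:
\begin{align*}
(h_{s_1}\wedge h_{s_2})\,[B_1,B_2]=[m(-\lambda_1),m(-\lambda_2)]=\tfrac{2y}3(A_0\wedge A_1)\,[ee^*,vv^*]=0.
\end{align*}
By~\eqref{eqnWedge}, either $s_1=s_2$ or $B_1$ and $B_2$ commute. In both cases, $m$ is diagonal in a fixed orthonormal basis of $\R^2$. The measure $\omega$ is not diagonal in any such basis, since $e$ and $v$ are neither parallel nor orthogonal.

Let $J$ be the reflection $\operatorname{diag}(1,-1)$ in the basis just found. Then $J\omega J$ is a Krein string different from $\omega$, and its Weyl--Titchmarsh function is $JmJ=m$. For $n>2$, we add zero components.
\end{proof}

By Theorem~\ref{thmKrein} with $n=1$, this function $m$ also belongs to a direct sum of two scalar Krein strings. Furthermore, attaching $\omega$ and $J\omega J$ far out to a string from Lemma~\ref{lemRat} shows that the functions with more than one preimage are dense in $\Nevan$ when $n\geq2$. So the generic set in Theorem~\ref{thmIP} has empty interior.

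\appendix

\section{Matrix-valued analytic functions}\label{app}

We list the standard facts used above; see \cite{gets00} and \cite{ardy08}.

A family of Herglotz--Nevanlinna functions that is bounded at $\I$ is normal. Locally uniform convergence implies vague convergence of the spectral measures. Non-tangential boundary values exist almost everywhere, and $\im m(\I\eta)\geq\int\im m(\lambda+\I0)\,dP_\eta(\lambda)$. The entries of $m$ belong to the Smirnov class of $\C_+$, and $\det m$ is outer unless it vanishes identically. The integral $\int\log\det\im m(\lambda+\I0)\,dP_\eta(\lambda)$ is upper semicontinuous with respect to locally uniform convergence. After mapping to the unit disc, this is the semicontinuity of the matrix Szeg\H{o} entropy \cite{dks10}.

A Herglotz--Nevanlinna function $m$ is a {\em Stieltjes function} if it extends analytically to $\C\setminus[0,\infty)$ with non-negative values on the negative axis. This holds if and only if $zm(z)$ is a Herglotz--Nevanlinna function too, and if and only if $m(z)=a+\int_{[0,\infty)}(\lambda-z)^{-1}d\mu(\lambda)$ with $a\geq0$. Stieltjes functions that converge on $\C_+$ converge locally uniformly on $\C\setminus[0,\infty)$.

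Finally, suppose that an entire matrix function $Y$ does not increase a non-degenerate Hermitian form for $z\in\C_+$ and preserves it for real $z$. Then the entries of $Y$ and $Y^{-1}$ are of bounded type in $\C_+$. Being entire, they belong to the Smirnov class after multiplication by $\E^{\I\kappa z}$ for some $\kappa\geq0$. By~\eqref{eqnLag}, this applies to the fundamental matrix of a string.

\end{document}
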